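\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{url,hyperref}
\usepackage{indentfirst}
\usepackage[margin=1.25in]{geometry}

\newcommand\floor[1]{\left\lfloor#1\right\rfloor}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof of the extremal persistence bounds for\\exchangeable sign-invariant random variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $S_1,\ldots,S_n$ be the partial sums of an exchangeable and sign-invariant random variable in $(\mathbb{R}\setminus\{0\})^n$. I\v{l}kovi\v{c} and Yan recently proved the sharp bounds
\[\mathbb{P}(S_1,\ldots,S_n\geq0)\leq\frac{1}{2^n}\binom{n}{\floor{n/2}}\quad\text{and}\quad\mathbb{P}(S_1,\ldots,S_n>0)\geq\frac{1}{2^n}\binom{n-1}{\floor{(n-1)/2}}\]
by two different methods, and asked for an easier proof of the second. We derive both bounds from three elementary decompositions of walks and a difference of two squares. The argument also gives all the equality cases, and shows that the slack in the first bound is always at least the slack in the second.
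\end{abstract}

\section{Introduction}\label{sec:intro}
Let $(X_1,\ldots,X_n)$ be a random variable in $\mathbb{R}^n$, and write $S_k=X_1+\cdots+X_k$ for $k\in[n]$.
\begin{itemize}
\item $(X_1,\ldots,X_n)$ is \textit{exchangeable} if permuting its coordinates preserves its law, and \textit{sign-invariant} if negating any set of its coordinates preserves its law.
\item Its \textit{weak} and \textit{strong persistence probabilities} are $\mathbb{P}(S_1,\ldots,S_n\geq0)$ and $\mathbb{P}(S_1,\ldots,S_n>0)$, respectively.
\end{itemize}

A classical theorem of Sparre Andersen~\cite{A} says that under these two symmetries, both probabilities equal $4^{-n}\binom{2n}{n}$ as long as ties between subset sums have probability zero. When ties are allowed, this number is still a lower bound for the weak probability and an upper bound for the strong one~\cite{BDGJS,BB}. Balister, Donderwinkel, Groenland, Johnston, and Scott~\cite{BDGJS} conjectured that if no step is zero, then the weak probability is largest for the simple symmetric random walk. I\v{l}kovi\v{c} and Yan confirmed this, and showed that the same walk makes the strong probability smallest.

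\begin{theorem}[{\cite[Theorem 1.4]{IY}}]\label{thm:main}
If $(X_1,\ldots,X_n)$ is exchangeable, sign-invariant, and takes values in $(\mathbb{R}\setminus\{0\})^n$, then
\[\mathbb{P}(S_1,\ldots,S_n\geq0)\leq\frac{1}{2^n}\binom{n}{\floor{n/2}}\quad\text{and}\quad\mathbb{P}(S_1,\ldots,S_n>0)\geq\frac{1}{2^n}\binom{n-1}{\floor{(n-1)/2}}.\]
The simple symmetric random walk attains both bounds.
\end{theorem}

Their proof of the first bound is an induction that carries along an auxiliary inequality and uses summation by parts. Their proof of the second is considerably longer. It uses the Bohnenblust--Spitzer identity, 2-adic valuations and the Sperner property to reduce to steps of size 1 and 2. That case is then settled by Lagrange--Good inversion and an induction on binomial inequalities. They ask whether a more elementary proof exists.

In this paper, we give one short argument for both bounds. As in~\cite{BDGJS,IY}, it is enough to count signed permutations of fixed step sizes. Let $\vec{x}=(x_1,\ldots,x_n)$ have positive entries.
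\begin{itemize}
\item Let $A_\geq(\vec{x})$ be the set of pairs $(\sigma,s)\in\mathfrak{S}_n\times\{-1,1\}^n$ with $\sum_{i=1}^ks_ix_{\sigma(i)}\geq0$ for every $k\in[n]$. Define $A_>(\vec{x})$ in the same way with strict inequalities.
\item Call $\vec{x}$ \textit{tight} if, after reordering, either $x_1=\cdots=x_n$, or $n$ is odd and $x_1=\cdots=x_{n-1}=x_n/2$.
\end{itemize}

\begin{theorem}\label{thm:count}
For every $\vec{x}\in(\mathbb{R}_{>0})^n$,
\[n!\binom{n}{\floor{n/2}}-|A_\geq(\vec{x})|\;\geq\;|A_>(\vec{x})|-n!\binom{n-1}{\floor{(n-1)/2}}\;\geq\;0.\]
Both differences are zero if $\vec{x}$ is tight, and both are positive otherwise.
\end{theorem}

Theorem~\ref{thm:count} contains~\cite[Theorems 1.5 and 1.6]{IY}, including their equality cases. The comparison between the two differences does not appear in~\cite{IY}.

The decompositions that we use are well known. Cutting a walk at its first extremum is how Dembo, Ding, and Gao~\cite[Proposition 1.3]{DDG} prove Sparre Andersen's formula for independent steps, and Berger and B\'ethencourt~\cite{BB} adapted this to signed permutations. Relating weak and strong persistence through returns to zero is standard in fluctuation theory~\cite[Chapter XII]{F}; see also~\cite{MMS} for a related splitting of lattice walks. Appending a last step and comparing with the all-ones vector both feature in the proof of the first bound in~\cite{IY}. Our contribution is Lemma~\ref{lemma:formula}, which combines these into exact formulas for the two differences in Theorem~\ref{thm:count}, with no negative terms.

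Section~\ref{sec:prelim} recalls the count for equal step sizes and the passage from Theorem~\ref{thm:count} to Theorem~\ref{thm:main}. Section~\ref{sec:proof} proves Theorem~\ref{thm:count}. No outside result is needed.

\section{Preliminary results}\label{sec:prelim}
Both lemmas in this section are standard (compare~\cite[Section 2]{IY}), and we prove them for completeness. Write $\vec{1}=(1,\ldots,1)\in\mathbb{R}^n$.

\begin{lemma}\label{lemma:ballot}
We have $|A_\geq(\vec{1})|=n!\binom{n}{\floor{n/2}}$ and $|A_>(\vec{1})|=n!\binom{n-1}{\floor{(n-1)/2}}$.
\end{lemma}
\begin{proof}
Let $N(h)$ count the walks from $0$ to $h$ with $m$ steps, each $\pm1$. For $h\geq0$, reflection after the first visit to $-1$ shows that $N(-h-2)=N(h+2)$ of them go below zero. So the number of $m$-step walks that stay non-negative is
\[\sum_{h\geq0}\bigl(N(h)-N(h+2)\bigr)=N(0)+N(1)=\binom{m}{\floor{m/2}}.\]
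Taking $m=n$ gives the first formula, since $\sigma$ is arbitrary. A walk that stays positive is an up-step followed by a non-negative walk, so $m=n-1$ gives the second.
\end{proof}

\begin{lemma}\label{lemma:reduction}
Theorem~\ref{thm:count} implies Theorem~\ref{thm:main}. It also implies that each bound in Theorem~\ref{thm:main} is attained if and only if $(|X_1|,\ldots,|X_n|)$ is almost surely tight.
\end{lemma}
\begin{proof}
Choose $(\sigma,s)\in\mathfrak{S}_n\times\{-1,1\}^n$ uniformly and independently of $X=(X_1,\ldots,X_n)$. By the two symmetries, $X$ has the law of $(s_iX_{\sigma(i)})_{i\in[n]}$, which is also the law of $(s_i|X_{\sigma(i)}|)_{i\in[n]}$. Hence
\[\mathbb{P}(S_1,\ldots,S_n\geq0)=\frac{\mathbb{E}\,\bigl|A_\geq(|X_1|,\ldots,|X_n|)\bigr|}{2^nn!},\]
and likewise with $>$ in place of $\geq$. Now apply Theorem~\ref{thm:count} inside the expectations.
\end{proof}

\section{Proof of Theorem~\ref{thm:count}}\label{sec:proof}
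We first set up the notation and describe the idea. Fix $\vec{x}\in(\mathbb{R}_{>0})^n$, let $t_1,\ldots,t_n$ be commuting variables, and put $t=t_1+\cdots+t_n$.

A \textit{walk} of length $m\geq0$ is a sequence of $m$ steps $(i_1,s_1),\ldots,(i_m,s_m)\in[n]\times\{-1,1\}$, where the indices $i_j$ may repeat. Its positions are $S_k=\sum_{j=1}^ks_jx_{i_j}$ for $0\leq k\leq m$, and its \textit{weight} is $t_{i_1}\cdots t_{i_m}$. Weights multiply under concatenation. The total weight of all walks is $\sum_{m\geq0}(2t)^m=1/(1-2t)$. We need four formal power series in $t_1,\ldots,t_n$.
\begin{itemize}
\item $P$ is the total weight of the \textit{non-negative} walks, those with $S_1,\ldots,S_m\geq0$.
\item $Q$ is the total weight of the \textit{positive} walks, those with $S_1,\ldots,S_m>0$.
\item $E$ is the total weight of the \textit{excursions}, those with $m\geq2$, $S_1,\ldots,S_{m-1}>0$ and $S_m=0$.
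\item $H$ is the total weight of the \textit{overshoots}, those with $m\geq2$, $S_1,\ldots,S_{m-1}>0$ and $S_m<0$.
\end{itemize}
The empty walk counts as both non-negative and positive. Thus $P$ and $Q$ have constant term 1, while $E$ and $H$ have constant term 0. Let $P_0,Q_0,E_0,H_0$ be the corresponding series for $\vec{1}$, in the same variables. A walk with unit steps cannot jump over zero, so
\[H_0=0.\]
This is the only property of $\vec{1}$ needed to show that it is extremal.

The walks of weight $t_1\cdots t_n$ are exactly the signed permutations. By Lemma~\ref{lemma:ballot}, the two differences in Theorem~\ref{thm:count} are therefore the coefficients of $t_1\cdots t_n$ in $P_0-P$ and in $Q-Q_0$. We will show that $Q$ satisfies a quadratic equation in which $\vec{x}$ enters only through $H$, and then subtract the same equation for $Q_0$.

\subsection{Decompositions}
\begin{lemma}\label{lemma:decomp}
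The following identities hold.
\begin{align}
(1-2t)PQ&=1,\label{eq:min}\\
Q&=(1-E)P,\label{eq:return}\\
(1-2t)Q&=1-t-E-H.\label{eq:step}
\end{align}
\end{lemma}
\begin{proof}
Cut an arbitrary walk at the first time $k\geq0$ at which it attains its minimum. The second piece is a non-negative walk. Reversing the order and the signs of the steps in the first piece gives a walk with positions $S_{k-j}-S_k>0$ for $j\in[k]$, that is, a positive walk. Every pair of a positive and a non-negative walk arises exactly once in this way. So $1/(1-2t)=QP$, which is~\eqref{eq:min}.

A non-negative walk is either positive, or splits at its first return to zero into an excursion and an arbitrary non-negative walk. So $P=Q+EP$, which is~\eqref{eq:return}.

Finally, append an arbitrary step to a positive walk. Since no step has size zero, the result is a non-empty positive walk, a single down-step, an excursion, or an overshoot. Each walk of these four kinds arises exactly once. So $2tQ=(Q-1)+t+E+H$, which is~\eqref{eq:step}.
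\end{proof}

\subsection{Formulas for the two differences}
For a series $Y$ with constant term 0, we use the usual expansions
\begin{equation}\label{eq:expand}
\frac1{1-Y}=\sum_{k\geq0}Y^k\quad\text{and}\quad\frac1{\sqrt{1-Y}}=\sum_{k\geq0}\frac1{4^k}\binom{2k}{k}Y^k.
\end{equation}

\begin{lemma}\label{lemma:formula}
We have
\[Q-Q_0=\frac{H}{1-E-E_0-H}\quad\text{and}\quad P_0-P=\frac{Q-Q_0}{\sqrt{1-E}\,\sqrt{1-E_0}}.\]
\end{lemma}
\begin{proof}
Multiplying~\eqref{eq:return} by $(1-2t)Q$ and using~\eqref{eq:min} gives
\begin{equation}\label{eq:square}
(1-2t)Q^2=1-E.
\end{equation}
Subtracting~\eqref{eq:step} leaves $(1-2t)(Q^2-Q)=t+H$. For the vector $\vec{1}$, this reads $(1-2t)(Q_0^2-Q_0)=t$. The difference of these two equations is
\[(Q-Q_0)\cdot(1-2t)(Q+Q_0-1)=H.\]
The first formula follows, because by~\eqref{eq:step},
\[(1-2t)(Q+Q_0-1)=(1-t-E-H)+(1-t-E_0)-(1-2t)=1-E-E_0-H.\]

Next,~\eqref{eq:min} gives
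\[P_0-P=\frac1{1-2t}\left(\frac1{Q_0}-\frac1Q\right)=\frac{Q-Q_0}{(1-2t)QQ_0}.\]
The last denominator has constant term 1, and by~\eqref{eq:square} its square is $(1-E)(1-E_0)$. It therefore equals $\sqrt{1-E}\,\sqrt{1-E_0}$.
\end{proof}

\subsection{The bounds and their equality cases}
Write $F\succeq G$ if every coefficient of $F-G$ is non-negative.

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Since $E,E_0,H\succeq0$, Lemma~\ref{lemma:formula} and~\eqref{eq:expand} give
\[P_0-P\succeq Q-Q_0\succeq0.\]
Taking the coefficient of $t_1\cdots t_n$ proves both inequalities. For the equality cases, order the entries so that $x_1\leq\cdots\leq x_n$.

Suppose that $\vec{x}$ is tight. It suffices to show that $t_1\cdots t_n$ does not occur in $P_0-P$. If all entries are equal, then $H=0$ and so $P_0-P=0$. Otherwise $n$ is odd, and after scaling $\vec{x}=(1,\ldots,1,2)$. By Lemma~\ref{lemma:formula}, $P_0-P$ is $H$ times a power series in $E$, $E_0$ and $H$. So if $t_1\cdots t_n$ occurs, it is the product of the weights of at least one overshoot and some excursions (for $\vec{x}$ or for $\vec{1}$).

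Every overshoot for this $\vec{x}$ ends with the step of size 2, going from $1$ to $-1$. As $t_n$ appears only once, there is exactly one overshoot in the product, and all other steps involved have size 1. The overshoot then consists of an odd number of unit steps followed by its last step, and each excursion has an even number of steps. Hence $n$ is even, a contradiction.

Now suppose that $\vec{x}$ is not tight, so in particular $x_1<x_n$. It suffices to show that $t_1\cdots t_n$ occurs in $Q-Q_0$. For $\vec{1}$, any up-step followed by any down-step is an excursion, so $E_0\succeq t^2$. By Lemma~\ref{lemma:formula},
\[Q-Q_0\succeq H\,(1+t^2+t^4+\cdots).\]
Thus we only need one overshoot that has distinct indices and whose length has the parity of $n$. If $n$ is even, take the steps $x_1,-x_n$. If $n$ is odd, then $n\geq3$, and we take the steps
\[\begin{array}{ll}
x_{n-1},\,-x_1,\,-x_n&\text{if }x_1<x_{n-1},\\
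x_1,\,x_2,\,-x_n&\text{if }x_1=x_{n-1}\text{ and }x_n>2x_1,\\
x_n,\,-x_1,\,-x_2&\text{if }x_1=x_{n-1}\text{ and }x_n<2x_1.
\end{array}\]
These cases cover every $\vec{x}$ that is not tight, which completes the proof.
\end{proof}

\begin{thebibliography}{9}

\bibitem{A}
E.~Sparre Andersen.
On the fluctuations of sums of random variables I, II.
\textit{Math. Scand.}, 1:263--285, 1953, and 2:195--223, 1954.

\bibitem{BDGJS}
P.~Balister, S.~Donderwinkel, C.~Groenland, T.~Johnston, and A.~Scott.
Counting graphic sequences via integrated random walks.
arXiv:2301.07022.

\bibitem{BB}
Q.~Berger and L.~B\'ethencourt.
An application of Sparre Andersen's fluctuation theorem for exchangeable and sign-invariant random variables.
arXiv:2304.09031.

\bibitem{DDG}
A.~Dembo, J.~Ding, and F.~Gao.
Persistence of iterated partial sums.
\textit{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 49:873--884, 2013.
arXiv:1205.5596.

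\bibitem{F}
W.~Feller.
\textit{An Introduction to Probability Theory and Its Applications, Vol.~II}.
Wiley, second edition, 1971.

\bibitem{IY}
D.~I\v{l}kovi\v{c} and J.~Yan.
Extremal persistence probabilities of exchangeable sign-invariant random variables.
arXiv:2609.05586, 2026.

\bibitem{MMS}
P.~Mounaix, S.~N. Majumdar, and G.~Schehr.
Statistics of the number of records for random walks and L\'evy flights on a 1D lattice.
arXiv:2005.02293.

\end{thebibliography}
\end{document}
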